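\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hh}{\mathtt h}
\newcommand{\tG}{\mathtt G}
\newcommand{\su}{\mathsf u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
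\newcommand{\cV}{\mathcal V}
\newcommand{\mom}{\mathfrak p}

\title{\bf Almost global large deviations principle\\ for gravity-capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional periodic gravity-capillary water waves equations, in any depth and for almost every surface tension. The initial datum is Gaussian of size $\eps$, with a symmetric or a unidirectional spectrum. We prove that, at amplitude $\eps^{1-\delta}$, the solution obeys the same large deviations principle as the initial datum at all times $|t|\le\eps^{-N}$, for every $N\in\N$ and $\delta\in(0,1)$. This gives the sharp exponential rate for the probability of a rogue wave. It also shows that, conditionally on a rogue wave, the free surface is close to a translate of a multiple of the covariance function.

Earlier results of this kind stop at a timescale set by the order to which the Birkhoff normal form is integrable. Here the normal form may contain non-integrable terms from degree six on. We show that it becomes integrable to every order near a dense family of finite-dimensional tori, and that confining the datum near such a torus has negligible exponential cost. The non-degeneracy that this requires is read off from the three-wave resonances.
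\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A random sea occasionally produces a crest far higher than its typical waves. For a linear Gaussian sea, both the probability and the shape of such a crest are classical: the tail is Gaussian, and the profile is proportional to the covariance function \cite{Lindgren,Boccotti}. The question is how long these predictions survive under the nonlinear evolution.

\smallskip

Dematteis, Grafke, Onorato and Vanden-Eijnden \cite{DGV,DGOV} formulated this as a large deviations problem. The first rigorous result, for the cubic NLS equation on $\T$, is due to Garrido, Grande, Kurianski and Staffilani \cite{GGKS}. Persistence of the Gaussian rate cannot be taken for granted. It fails for the beating NLS equation \cite{Grande}, and it can fail for NLS with quasi-periodic data just beyond the nonlinear timescale \cite{XuLi}.

\smallskip

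For the water waves equations themselves, the state of the art is the work of Berti, Grande, Maspero and Staffilani \cite{BGMS} on pure gravity waves in deep water. For data of size $\eps$ and crests of height $\eps^{1-\delta}$, they obtain the Gaussian rate up to times $\eps^{-\frac52(1-\delta)+}$, and up to $\eps^{-3(1-\delta)+}$ when $\delta>\frac35$. Their lower bound comes from synchronizing the Fourier phases through a fixed point argument. Berforini D'Aquino and Grande \cite{BG} then reached all polynomial times for the KdV equation. Their key observation is that, in action-angle variables, the phases depend on the datum with a Lipschitz constant that grows only linearly in time. The synchronized data therefore fill a neighborhood of polynomial size, whose cost is negligible.

\smallskip

Both works need an integrable normal form, and the order of integrability determines the timescale. This leaves open whether the Gaussian rate persists over all polynomial times in a model without such a structure, and in particular for water waves. The natural case is that of gravity-capillary waves, where small solutions are known to exist for such times \cite{BD,BMM}. In this paper we answer the question for that system, by bringing the idea of \cite{BG} to a non-integrable setting.

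\subsection{Main results}

Fix the gravity $g>0$ and the depth $\hh\in(0,+\infty]$. An irrotational fluid occupying $\{(x,y)\in\T\times\R : -\hh<y<\eta(t,x)\}$, with surface tension $\kappa>0$, evolves according to \cite{Zakharov,CS}
\begin{equation}\label{eq:ww}
\pa_t\eta=G(\eta)\psi,\qquad
\pa_t\psi=-g\eta-\frac{\psi_x^2}{2}+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}+\kappa\,\pa_x\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big).
\end{equation}
Here $G(\eta)$ is the Dirichlet--Neumann operator, $\eta$ has zero mean, and $\psi$ is defined modulo constants. For $k\in\Z^*=\Z\setminus\{0\}$ let
\[
\tG_k=|k|\tanh(\hh|k|),\qquad \omega_k=\sqrt{\tG_k\,(g+\kappa k^2)},\qquad \Lambda_k=(\tG_k/\omega_k)^{1/2},
\]
with $\tG_k=|k|$ if $\hh=+\infty$. Let $\Lambda$ be the Fourier multiplier with symbol $\Lambda_k$. We use the complex unknown
\begin{equation}\label{eq:u}
u=\frac{\Lambda^{-1}\eta+i\Lambda\psi}{\sqrt2}=\frac1{\sqrt{2\pi}}\sum_{k\in\Z^*}u_ke^{ikx},\qquad
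\eta=\eta[u]:=\frac1{\sqrt\pi}\,\mathrm{Re}\sum_{k\in\Z^*}\Lambda_ku_ke^{ikx},
\end{equation}
for which the linearized equation is $\dot u_k=-i\omega_ku_k$. The initial datum is
\begin{equation}\label{eq:data}
u_\eps(0)=\eps\,\su,\qquad \su_k=c_k\gamma_k .
\end{equation}
The $\gamma_k$, $k\in\Z^*$, are independent standard complex Gaussians, so that $\E|\gamma_k|^2=1$. The numbers $c_k\ge0$ are not all zero, and
\begin{equation}\label{eq:decay}
\sum_{k\in\Z^*}|k|^{2s}c_k^2<\infty\qquad\text{for all }s\ge0 .
\end{equation}
We consider two kinds of spectra:
\[
\text{(S)}\quad c_k=c_{-k}\ \text{ for all }k,\qquad\qquad \text{(U)}\quad c_k=0\ \text{ for all }k<0 .
\]
The random sea of \cite{BGMS} is of type (S). Type (U) describes waves travelling in one direction, as in a wave flume. The initial surface is a stationary Gaussian field with covariance $\eps^2\Gamma$, where
\[
\Gamma(x)=\frac1{2\pi}\sum_{k\in\Z^*}\Lambda_k^2c_k^2\cos(kx).
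\]

We write $u_\eps(t)$ for the solution and $\eta_\eps(t)=\eta[u_\eps(t)]$. Given $N$ and $\delta$, the solution exists for $|t|\le\eps^{-N}$ outside an event of probability $O(\exp(-c\,\eps^{-1-\delta}))$, see \eqref{eq:good}. On that event we set $u_\eps\equiv0$. Any other convention gives the same results.

\begin{theorem}[Rogue waves]\label{thm:crest}
For every $g>0$ and $\hh\in(0,+\infty]$ there is a set $\cK\subset(0,\infty)$ of zero measure with the following property. Let $\kappa\notin\cK$, and assume \eqref{eq:decay} and either {\rm(S)} or {\rm(U)}. Then, for all $N\in\N$, $\delta\in(0,1)$ and $\lambda>0$,
\begin{equation}\label{eq:crest}
\lim_{\eps\to0^+}\ \sup_{|t|\le\eps^{-N}}\Big|\eps^{2\delta}\log\P\Big(\sup_{x\in\T}\eta_\eps(t,x)\ge\lambda\eps^{1-\delta}\Big)+\frac{\lambda^2}{2\Gamma(0)}\Big|=0 .
\end{equation}
The event that $\eta_\eps(t,x)\ge\lambda\eps^{1-\delta}$ for some $x\in\T$ and some $|t|\le\eps^{-N}$ has the same exponential rate.
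\end{theorem}

This is a consequence of a large deviations principle for the whole state of the fluid. Its rate function is that of the initial datum,
\[
\cE(z)=\sum_{k\in\Z^*}\frac{|z_k|^2}{c_k^2},
\]
where $0/0=0$ and $a/0=+\infty$ for $a>0$.

\begin{theorem}[Almost global LDP]\label{thm:ldp}
Let $\kappa\notin\cK$, assume \eqref{eq:decay}, and let $N\in\N$, $\delta\in(0,1)$, $\sigma\ge1$.

\smallskip\noindent(i) For every open set $\cO\subset\dot H^\sigma$,
\[
\liminf_{\eps\to0^+}\ \inf_{|t|\le\eps^{-N}}\eps^{2\delta}\log\P\big(\eps^{\delta-1}u_\eps(t)\in\cO\big)\ge-\inf_{\cO}\cE .
\]
(ii) If {\rm(S)} or {\rm(U)} holds, then for every closed set $\cF\subset\dot H^\sigma$,
\[
\limsup_{\eps\to0^+}\ \eps^{2\delta}\log\P\big(\eps^{\delta-1}u_\eps(t)\in\cF\ \text{for some }|t|\le\eps^{-N}\big)\le-\inf_{\cF}\cE .
\]
\end{theorem}

Some comments are in order.

\begin{itemize}
\item[1.] {\sc Timescales}: To our knowledge, these are the first large deviations principles over all polynomial times for a water waves system, and the first for a Hamiltonian PDE that do not rely on integrability of the normal form up to the corresponding order. They cover the whole lifespan provided by \cite{BMM}, with no restriction on $\delta$.

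\item[2.] {\sc The full state}: The principles in \cite{GGKS,BGMS,BG} concern the supremum of the solution. Theorem \ref{thm:ldp} applies to every continuous observable, such as the crest-to-trough height or the slope.

\item[3.] {\sc Regularity}: For given $N,\delta,\sigma$, the proof uses \eqref{eq:decay} only for one exponent $s_*$, defined in \eqref{eq:sstar}.

\item[4.] {\sc What is not covered}: We do not treat $\kappa=0$, so our theorems do not contain those of \cite{BGMS}. For a spectrum that satisfies neither (S) nor (U), we prove the lower bound (i) but not the matching upper bound.
\end{itemize}

Our last result describes the rogue wave. For $x_0\in\T$ define $z^{\lambda,x_0}$ by
\begin{equation}\label{eq:newwave}
z^{\lambda,x_0}_k=\frac{\lambda\,\Lambda_kc_k^2}{2\sqrt\pi\,\Gamma(0)}\,e^{-ikx_0},\qquad\text{so that}\qquad \eta[z^{\lambda,x_0}](x)=\lambda\,\frac{\Gamma(x-x_0)}{\Gamma(0)} .
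\end{equation}
All Fourier modes of this profile are in phase at $x_0$.

\begin{theorem}[Dispersive focusing]\label{thm:shape}
Under the assumptions of Theorem \ref{thm:crest}, for all $\sigma\ge1$ and $b>0$ there is $c>0$ such that, for small $\eps$,
\[
\sup_{|t|\le\eps^{-N}}\P\Big(\inf_{x_0\in\T}\norm{\eps^{\delta-1}u_\eps(t)-z^{\lambda,x_0}}_\sigma\ge b\ \Big|\ \sup_{x\in\T}\eta_\eps(t,x)\ge\lambda\eps^{1-\delta}\Big)\le\exp(-c\,\eps^{-2\delta}).
\]
\end{theorem}

The focusing theorems of \cite{BGMS,BG} show that rogue waves with synchronized phases achieve the optimal rate. Theorem \ref{thm:shape} shows that all other rogue waves are exponentially less likely.

\subsection{Ideas of the proof}

\subsubsection{Birkhoff normal form}

The almost global existence theorem of Berti, Maspero and Murgante \cite{BMM} keeps a very high Sobolev norm small. We use it as a black box, and can then afford a purely algebraic normal form that loses derivatives. Using a high norm to justify an approximation in a low norm is also the strategy of \cite{BG}; see \cite{Bambusi} for an earlier use in quasilinear problems.

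As in \cite{BMM}, the normal form commutes with the \emph{super-actions} $|u_n|^2+|u_{-n}|^2$ and with the momentum. Under (S) or (U) these quantities determine $\cE$, which yields the upper bound.

\subsubsection{Removal of the resonant terms}

Since $\omega_k=\omega_{-k}$, monomials such as $u_1^2\,\bar u_{-1}^2\,\bar u_2\,u_{-2}$ are resonant for every $\kappa$. They do not commute with the actions $|u_k|^2$. A Gr\"onwall estimate would therefore give a synchronization neighborhood that shrinks exponentially in time, which is too small.

We use two freedoms of the lower bound. First, it suffices to reach a dense set of target states, so we may take the target to have finitely many modes. Second, prescribing the datum up to an error $\eps^{3N}$ costs only a factor $\exp(-O(\eps^{-\delta}\log\frac1\eps))$. The super-actions then keep the solution near a fixed finite-dimensional space.

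On that space we eliminate the resonant monomials by dividing by the \emph{nonlinear} frequencies of the quartic normal form. This is classical averaging; for PDEs it is the principle behind the rational normal forms of \cite{BFG}. We need these divisors not to vanish identically, for integer combinations of arbitrary length. Rather than computing the quartic normal form, we regard it as a function of $\kappa$. Its poles lie at the three-wave resonances (Wilton ripples), and we prove that in each combination one pole cannot cancel.

\subsubsection{Quasi-synchronization and large deviations}

After these two normal forms the phases are linear in time, with frequencies that are Lipschitz functions of the datum. This is the situation of \cite{BG}. A Brouwer fixed point, as in \cite{BGMS,BG}, selects initial phases that synchronize at time $t$, and a ball of polynomial radius around this datum remains synchronized. Since we also prescribe the moduli, the fixed point is deterministic. The probability of the ball follows from the Cameron--Martin formula, which is used in a similar way in \cite{XuLi}.

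\subsection{Notation}

We identify zero-mean functions with their Fourier coefficients as in \eqref{eq:u}, and write $\dot H^s$ for the space with norm $\norm{u}_s^2=\sum_{k\in\Z^*}|k|^{2s}|u_k|^2$. Since $\Lambda_k\sim|k|^{-1/4}$, this norm is equivalent to $\norm{\eta}_{H^{s+1/4}}+\norm{\psi}_{\dot H^{s-1/4}}$. The actions are $I_k=|u_k|^2$.

For a monomial $u^m$ in the variables $u_k,\bar u_k$, let $\ell_k(m)$ be the number of factors $u_k$ minus the number of factors $\bar u_k$. Let $\langle m\rangle$ be the largest $|k|$ that occurs, and let $u^{\bar m}$ be the conjugate monomial. The momentum and the frequency of $m$ are
\[
\mom(m)=\sum_k k\,\ell_k(m),\qquad \Omega(m)=\sum_k\omega_k\,\ell_k(m).
\]
We denote by $\cL$ the group of finitely supported $\ell:\Z^*\to\Z$ with $\ell_{-k}=-\ell_k$. A monomial is \emph{super-action preserving} (SAP) if $\ell(m)\in\cL$.

The Hamiltonian vector field of a real function $F$ is $(X_F)_k=-i\pa_{\bar u_k}F$. The Poisson bracket is
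\[
\{F_1,F_2\}=-i\sum_k\big(\pa_{u_k}F_1\,\pa_{\bar u_k}F_2-\pa_{\bar u_k}F_1\,\pa_{u_k}F_2\big).
\]
For a function $a$ of the actions, it satisfies
\begin{equation}\label{eq:bracket}
\{a(I),u^m\}=i\,\big(\ell(m)\cdot\nabla a(I)\big)\,u^m .
\end{equation}
Implicit constants may depend on all fixed parameters, but never on $\eps$ or $t$.

\section{Birkhoff normal form for water waves}\label{sec:nf}

\subsection{Preliminaries}

In the variable $u$, system \eqref{eq:ww} reads $\dot u=X(u)$, where $X=X_H$ and
\[
H=\frac12\int_\T\big(\psi\,G(\eta)\psi+g\eta^2\big)\,dx+\kappa\int_\T\big(\sqrt{1+\eta_x^2}-1\big)\,dx=H_2+H_3+H_4+\cdots,\qquad H_2=\sum_k\omega_kI_k .
\]
We use the following results, specialized to zero vorticity. The second is Theorem B.1 in the arXiv version of \cite{BMM}.

\begin{theorem}[{\cite[Theorems 1.1 and B.1]{BMM}}]\label{thm:BMM}
There is a set $\cK_0\subset(0,\infty)$ of zero measure such that the following holds for $\kappa\notin\cK_0$.

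\smallskip\noindent(a) For every $n\in\N$ there is $s_0(n)$ such that, for each $s\ge s_0(n)$, there are $\varrho_0,c_0,C_0>0$ with this property. If $\norm{u(0)}_s\le\varrho<\varrho_0$, then \eqref{eq:ww} has a unique classical solution, continuous with values in $\dot H^s$, for $|t|\le c_0\varrho^{-n}$. On this interval $\norm{u(t)}_s\le C_0\varrho$.

\smallskip\noindent(b) For every $d$ there are $\nu,\tau>0$ such that $|\Omega(m)|\ge\nu\langle m\rangle^{-\tau}$ for every monomial of degree $d$ that is not SAP.
\end{theorem}

We also use the analyticity of the Dirichlet--Neumann operator, see \cite{CN,NR} for finite depth and \cite{BMV} for infinite depth. For every $\sigma$ there is $s$ such that $\eta\mapsto G(\eta)$ is analytic from a ball around $0$ in $H^s(\T)$ to the bounded operators from $H^s(\T)$ to $H^\sigma(\T)$. Consequently,
\begin{equation}\label{eq:analytic}
\text{for every $\sigma$ there is $s$ such that $H$ and $X:\dot H^s\to\dot H^\sigma$ are real analytic near $0$.}
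\end{equation}

\begin{definition}
A family $(f_m)$ of coefficients is \emph{tempered} if $|f_m|\le C\langle m\rangle^L$ for some $C,L\geq0$. Let $\cP_d$ be the space of real Hamiltonians $\sum_{\mom(m)=0}f_mu^m$ of degree $d$ with tempered coefficients. Let $\cV_d$ be the space of maps $P$ of degree $d$ with components $P(u)_k=\sum_{\mom(m)=k}f_mu^m$ and tempered coefficients.
\end{definition}

By \eqref{eq:analytic} and translation invariance, $H_d\in\cP_d$. Since $H$ is affine in $\kappa$ in the variables $(\eta,\psi)$, each coefficient of $H_d$ is a real analytic function of $\kappa\in(0,\infty)$.

\begin{lemma}\label{lem:poly}
(i) If $P\in\cV_d$, there is $L$ such that $P$ is a bounded polynomial map from $\dot H^{\sigma+L+1}$ to $\dot H^\sigma$ for all $\sigma\ge0$. In particular it is smooth, and Lipschitz on bounded sets.

\smallskip\noindent(ii) If $F\in\cP_d$ and $F'\in\cP_{d'}$, then $X_F\in\cV_{d-1}$ and $\{F,F'\}\in\cP_{d+d'-2}$. If $P,Q$ are finite sums of elements of the spaces $\cV_d$, then so are $P\circ Q$ and $DP[Q]$.
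\end{lemma}

\begin{proof}
(i) If $m$ has indices $k_1,\dots,k_d$ and $\mom(m)=k$, then $|k|^\sigma|f_m|\lesssim\prod_i|k_i|^{\sigma+L}$. Apply Young's convolution inequality with one factor in $\ell^2$ and the others in $\ell^1$, and use $\sum_k|u_k|\lesssim\norm u_1$. The same bound holds for the associated multilinear map.

(ii) A monomial $m$ of the result arises by splitting its factors into groups, and this can be done in a bounded number of ways. Each contracted index is, up to sign, the momentum of a group. It is therefore determined by the splitting and is $O(\langle m\rangle)$. Hence each new coefficient is a finite sum, and the new coefficients are tempered.
\end{proof}

\subsection{A normal form with loss of derivatives}

\begin{theorem}\label{thm:nf}
Let $\kappa\notin\cK_0$ and let $r\ge3$ be odd. There are
\[
\Psi=\mathrm{Id}+\Psi_2+\dots+\Psi_r,\quad \Psi_d\in\cV_d,\qquad Z=H_2+Z_4+Z_6+\dots+Z_{r+1},\quad Z_d\in\cP_d,
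\]
such that $Z$ contains only SAP monomials and the following holds. For every $\sigma\ge0$ there is $s$ such that, for $\norm u_s$ small,
\begin{equation}\label{eq:conj}
\norm{D\Psi(u)[X(u)]-X_Z(\Psi(u))}_\sigma\lesssim\norm u_s^{r+1}.
\end{equation}
The term $Z_4$ does not depend on $r$, and it has the form
\begin{equation}\label{eq:A}
Z_4=\frac12\sum_{k,p\in\Z^*}A_{k,p}I_kI_p,\qquad A_{k,p}=A_{p,k}\in\R .
\end{equation}
\end{theorem}

\begin{proof}
We first work with formal power series. For $\chi\in\cP_d$, $d\ge3$, the operator $L_\chi=\{\cdot,\chi\}$ raises degrees and preserves momentum. Thus $e^{L_\chi}$ is well defined and invertible. It preserves products and Poisson brackets, by the Leibniz and Jacobi identities. As in Lemma \ref{lem:poly}, only finite sums occur in each coefficient.

Suppose that all terms of degree less than $d$ are SAP, and let $\sum f_mu^m$ be the term of degree $d$. Set
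\begin{equation}\label{eq:chi}
\chi_d=\sum_{m\text{ not SAP}}\frac{i f_m}{\Omega(m)}\,u^m .
\end{equation}
This belongs to $\cP_d$ by Theorem \ref{thm:BMM}(b). By \eqref{eq:bracket}, applying $e^{L_{\chi_d}}$ removes the non-SAP terms of degree $d$ and leaves lower degrees unchanged. SAP monomials have even degree. Therefore $E=e^{L_{\chi_{r+1}}}\cdots e^{L_{\chi_3}}$ satisfies $EH=Z$ modulo terms of degree at least $r+2$, with $Z$ as in the statement.

Let $\widetilde\Psi_k=E^{-1}u_k$. The homogeneous parts of $\widetilde\Psi$ belong to the spaces $\cV_d$, and $E^{-1}F=F\circ\widetilde\Psi$ because $E^{-1}$ preserves products and complex conjugation. Hence
\[
D\widetilde\Psi_k[X]=\{E^{-1}u_k,H\}=E^{-1}\{u_k,EH\}=(X_Z)_k\circ\widetilde\Psi\quad\text{modulo terms of degree}\ge r+1 .
\]
Let $\Psi$ and $X^{\le r}$ be the truncations of $\widetilde\Psi$ and $X$ at degree $r$. Then $D\Psi[X^{\le r}]-X_Z\circ\Psi$ is a finite sum of elements of $\cV_d$ with $d\ge r+1$, and Lemma \ref{lem:poly}(i) bounds it. The remaining term $D\Psi[X-X^{\le r}]$ is bounded by Lemma \ref{lem:poly}(i) and Taylor's formula, using \eqref{eq:analytic} in a sufficiently high norm. This proves \eqref{eq:conj}.

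Since $\{H_2,\chi_3\}=-H_3$, the term $Z_4$ is the SAP part of $H_4+\frac12\{H_3,\chi_3\}$. A quartic SAP monomial with zero momentum satisfies $\sum_{n>0}|\ell_n|\le2$ and $\sum_{n>0}n\ell_n=0$. This forces $\ell=0$, so the monomial is a product of two actions.
\end{proof}

\subsection{Non-degeneracy of the quartic normal form}

\begin{theorem}\label{thm:twist}
There is a countable set $\cK_1$ such that, for $\kappa\notin\cK:=\cK_0\cup\cK_1$,
\[
\sum_{k\in\Z^*}\ell_kA_{k,p}\ne0\qquad\text{for all }p\in\Z^*\text{ and all }\ell\in\cL\setminus\{0\}.
\]
\end{theorem}

Write $H_3=\sum V_mu^m$. Extend $\omega_k$ to a function $\omega(\xi)$ of $\xi>0$ by the same formula, and set
\[
\Delta(a,b)=\omega(a+b)-\omega(a)-\omega(b),\qquad a,b>0 .
\]
The following two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cubic}
For all $a,b\in\N$ and $\kappa>0$, the coefficient of $u_au_b\bar u_{a+b}$ in $H_3$ is positive.
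\end{lemma}

\begin{lemma}\label{lem:triads}
For all $a,b>0$, the function $\kappa\mapsto\Delta(a,b)$ is analytic on $(0,\infty)$, is not identically zero, and has a zero. At any such zero, $\Delta(a',b')<0$ whenever $0<a'\le a$, $0<b'\le b$ and $(a',b')\ne(a,b)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
{\sc A formula for $Z_4$.} A cubic monomial of zero momentum cannot contain both $u_k$ and $\bar u_k$, because its third index would be $0$. Suppose that $\{u^m,u^{m'}\}$ contains the term $I_kI_p$. Then the two factors left over from $m$ are the conjugates of the two left over from $m'$, so $m'=\bar m$. Moreover,
\[
\{u^m,u^{\bar m}\}=-i\sum_j\ell_j(m)|\ell_j(m)|\,\frac{|u^m|^2}{I_j}.
\]
Let $[H_4]$ be the SAP part of $H_4$. Using \eqref{eq:chi} and summing over pairs of conjugate cubic monomials, we obtain
\begin{equation}\label{eq:Z4}
Z_4=[H_4]-\sum_{\{m,\bar m\}}\frac{|V_m|^2}{\Omega(m)}\sum_j\ell_j(m)|\ell_j(m)|\,\frac{|u^m|^2}{I_j}.
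\end{equation}
Only the finitely many $m$ whose indices include $k$ and $p$ contribute to $A_{k,p}$. Thus \eqref{eq:Z4} defines $A_{k,p}$ as a quotient of analytic functions of $\kappa\in(0,\infty)$.

\medskip\noindent{\sc Location of the poles.} Label the indices of $m$ so that $|k_3|=|k_1|+|k_2|$. Since $\omega$ is positive and strictly increasing, $\Omega(m)$ can vanish only if, up to conjugation,
\[
u^m=u_{k_1}u_{k_2}\bar u_{k_1+k_2}\qquad\text{with }k_1k_2>0 .
\]
In that case $\Omega(m)=-\Delta(|k_1|,|k_2|)$, and the three indices have the same sign. Hence $A_{k,p}$ is analytic on $(0,\infty)$ if $kp<0$. If $k,p>0$, then \eqref{eq:Z4} gives
\begin{equation}\label{eq:poles}
A_{k,p}=-\frac{(1+\delta_{k,p})\,|V_{k,p}|^2}{\Delta(k,p)}+\frac{B_{k,p}}{\Delta(|k-p|,\min(k,p))}+C_{k,p}.
\end{equation}
Here $\delta_{k,p}$ is the Kronecker symbol, $V_{k,p}$ is the coefficient of $u_ku_p\bar u_{k+p}$, and $B_{k,p}$, $C_{k,p}$ are analytic on $(0,\infty)$. The second term is absent if $k=p$.

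\medskip\noindent{\sc One pole survives.} The symmetry $x\mapsto-x$ gives $A_{-k,-p}=A_{k,p}$, so we may assume $p>0$. Let $f(\kappa)=\sum_k\ell_kA_{k,p}$, and let $n>0$ be the largest index with $\ell_n\ne0$. By \eqref{eq:poles} and the symmetry of $\Delta$, the denominators that occur in $f$, apart from the single term with $\Delta(n,p)$, are of the form
\[
\Delta(k,p)\ \ (0<k<n),\qquad \Delta(k-p,p)\ \ (p<k\le n),\qquad \Delta(k,p-k)\ \ (0<k\le n,\ k<p).
\]
Let $\kappa_*$ be a zero of $\Delta(n,p)$. By Lemma \ref{lem:triads}, none of these denominators vanishes at $\kappa_*$. By Lemma \ref{lem:cubic}, $V_{n,p}(\kappa_*)\ne0$. Therefore $|f(\kappa)|\to\infty$ as $\kappa\to\kappa_*$.

So $f$ is a quotient of analytic functions on $(0,\infty)$ and is not identically zero. It has at most countably many zeros. We let $\cK_1$ be the union of these zeros over all $\ell$ and $p$.
\end{proof}

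\section{Dynamics}\label{sec:dyn}

From now on we fix $\kappa\notin\cK$, $N\in\N$, $\delta\in(0,1)$ and $\sigma\ge1$. We set
\[
\rho=\eps^{1-\delta},\qquad \mu=\rho^2,\qquad T=\eps^{-N},
\]
and choose an odd $r\ge3$ and an integer $n_0$ with $r(1-\delta)\ge4N$ and $n_0(1-\delta)>2N$. For $\eps<1$ we then have
\begin{equation}\label{eq:scales}
\rho^r\le T^{-4},\qquad T^{-1}\le\rho .
\end{equation}
Let $\Psi$ and $Z$ be given by Theorem \ref{thm:nf}. Choose $\sigma_1\ge\sigma$ such that $X_Z$ is a bounded polynomial map from $\dot H^{\sigma_1}$ to $\dot H^0$.

Finally, we fix $s\geq\max(\sigma_1,s_0(n_0))+1$ large enough for three further requirements. The estimate \eqref{eq:conj} holds in $\dot H^{\sigma_1}$. The maps $\Psi$ and $X_Z\circ\Psi$ are bounded polynomials from $\dot H^s$ to $\dot H^{\sigma_1}$. The function $t\mapsto\Psi(u(t))$ is $C^1$ in $\dot H^{\sigma_1}$ along small solutions in $\dot H^s$. All of this is possible by Lemma \ref{lem:poly} and \eqref{eq:analytic}, and $s$ does not depend on the datum.

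Given $z_0\in\dot H^s$, we write $z(t)=\rho^{-1}u(t)$, where $u$ is the solution with $u(0)=\rho z_0$. We call a weight $q=(q_k)$ \emph{admissible} if
\[
\text{either}\quad 0\le q_k=q_{-k}\le|k|^{2\sigma_1},\qquad\text{or}\quad q_k=\tfrac12(|k|-k),
\]
and we put $|z|_q=(\sum_kq_k|z_k|^2)^{1/2}$. The first result holds for all data.

\begin{theorem}[Almost conserved quantities]\label{thm:cons}
Let $B>0$ and let $\eps$ be small enough, depending on $B$. If $\norm{z_0}_s\le B$, then for all $|t|\le T$ and all admissible $q$,
\[
\norm{z(t)}_s\le C_0B,\qquad \big||z(t)|_q-|z_0|_q\big|\le C_B\,\rho .
\]
\end{theorem}

The second result says that, for a dense set of targets, the phases can be prescribed at any time in a stable way. A finitely supported $\varphi\ne0$ is called \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
\ell\cdot\nabla Z_4(I(\varphi))=\sum_{k,p}\ell_kA_{k,p}|\varphi_p|^2\ne0\qquad\text{for all }\ell\in\cL\setminus\{0\}.
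\end{equation}
If $S$ is the support of $\varphi$ and $\vartheta\in\R^S$, we write $\varphi^\vartheta_k=e^{i\vartheta_k}\varphi_k$ for $k\in S$, and $\varphi^\vartheta_k=0$ otherwise.

\begin{theorem}[Stable synchronization]\label{thm:sync}
Let $\varphi$ be non-resonant. There are $C_\varphi,\eps_\varphi>0$ such that, for every $\eps<\eps_\varphi$ and every $|t|\le T$, there is $\vartheta\in\R^S$ for which
\[
\norm{z_0-\varphi^\vartheta}_s\le T^{-3}\qquad\Longrightarrow\qquad\norm{z(t)-\varphi}_\sigma\le C_\varphi\,\rho .
\]
\end{theorem}

\subsection{A priori bounds in the new variables}

Define
\[
\Psi_\rho(z)=\rho^{-1}\Psi(\rho z),\qquad \mathcal Z_\mu=H_2+\mu Z_4+\mu^2Z_6+\dots+\mu^{\frac{r-1}2}Z_{r+1}.
\]
On bounded subsets of $\dot H^s$, the maps $\Psi_\rho:\dot H^s\to\dot H^{\sigma_1}$ are Lipschitz uniformly in $\rho\le1$, and
\begin{equation}\label{eq:close}
\norm{\Psi_\rho(z)-z}_{\sigma_1}\lesssim\rho .
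\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
For small $\eps$ we have $c_0(B\rho)^{-n_0}\ge T$, so the first bound is Theorem \ref{thm:BMM}(a). Let $\zeta(t)=\Psi_\rho(z(t))$. By \eqref{eq:conj} and \eqref{eq:scales},
\begin{equation}\label{eq:zeta}
\dot\zeta=X_{\mathcal Z_\mu}(\zeta)+R(t),\qquad \norm{R(t)}_{\sigma_1}\lesssim\rho^r\le T^{-4}\qquad\text{for }|t|\le T .
\end{equation}
Every monomial $m$ of $Z$ is SAP and has zero momentum. Hence $q\cdot\ell(m)=0$ for admissible $q$. By \eqref{eq:bracket}, the term $X_{\mathcal Z_\mu}$ does not contribute to the derivative of $|\zeta|_q^2$. This gives $|\frac{d}{dt}|\zeta|_q^2|\le2|\zeta|_q\norm R_{\sigma_1}$, and therefore
\begin{equation}\label{eq:sharpcons}
\big||\zeta(t)|_q-|\zeta(0)|_q\big|\lesssim T^{-3}\qquad\text{for }|t|\le T,
\end{equation}
uniformly in $q$. We conclude using \eqref{eq:close} and \eqref{eq:scales}.
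\end{proof}

\subsection{Integrable normal form near a torus}

Let $\varphi$ be non-resonant, and set $K=r\max_{k\in S}|k|$ and $I^0=I(\varphi)$. Let $\Pi$ be the projection onto the modes $|k|\le K$, whose range we identify with $\C^{2K}$. Let $Y_\mu$ be the Hamiltonian vector field of the restriction of $\mathcal Z_\mu$ to $\C^{2K}$, so that $Y_\mu(y)=\Pi X_{\mathcal Z_\mu}(y)$. For $b>0$ put
\[
U_b=\{y\in\C^{2K}:|I(y)-I^0|<b\}.
\]
Some components of $I^0$ vanish, so we work in the coordinates $y$ rather than in angles.

\begin{lemma}\label{lem:avg}
There is $b>0$ such that, for all small $\mu$, there are maps $W_\mu:U_b\to U_{2b}$ and $\theta_\mu:\{|I-I^0|<2b\}\to\R^{2K}$ with
\[
\norm{W_\mu-\mathrm{Id}}_{C^1}\lesssim\mu,\qquad\norm{\theta_\mu}_{C^1}\lesssim1,
\]
and such that, for $y\in U_b$ and $w=W_\mu(y)$,
\begin{equation}\label{eq:avg}
\big(DW_\mu(y)[Y_\mu(y)]\big)_k=-i\,\theta_{\mu,k}(I(w))\,w_k+O(\mu^r).
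\end{equation}
\end{lemma}

\begin{proof}
All Hamiltonians in this proof are restricted to $\C^{2K}$. For $\ell\in\cL$ supported in $[-K,K]$ let
\[
y^{[\ell]}=\prod_{\ell_k>0}y_k^{\ell_k}\prod_{\ell_k<0}\bar y_k^{-\ell_k}.
\]
Let $\mathcal A$ be the space of finite sums $\sum_\ell a_\ell(I)\,y^{[\ell]}$, where the $a_\ell$ are rational functions regular at $I^0$ and $a_{-\ell}=\overline{a_\ell}$. It contains every $Z_d$.

Both $y^{[\ell]}y^{[\ell']}$ and $\{y^{[\ell]},y^{[\ell']}\}$ equal $y^{[\ell+\ell']}$ times a polynomial in $I$. Together with \eqref{eq:bracket}, this shows that $\mathcal A$ is closed under Poisson brackets. Since $\omega_k=\omega_{-k}$, every element of $\mathcal A$ commutes with $H_2$. Given $f=\sum a_\ell\,y^{[\ell]}\in\mathcal A$, condition \eqref{eq:nonres} shows that
\begin{equation}\label{eq:hom2}
\chi=\sum_{\ell\ne0}\frac{i\,a_\ell(I)}{\ell\cdot\nabla Z_4(I)}\,y^{[\ell]}\quad\text{belongs to }\mathcal A,\qquad\text{and}\qquad f+\{Z_4,\chi\}=a_0(I).
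\end{equation}

We now argue by induction on $j=1,\dots,r-1$. Suppose that the Hamiltonian is smooth in $(\mu,y)$, for small $\mu$ and $y$ near the torus $\{I=I^0\}$, with Taylor expansion
\[
H_2+\mu Z_4+\sum_{i\ge2}\mu^if_i,\qquad f_i\in\mathcal A,\qquad f_2,\dots,f_j\text{ functions of }I .
\]
Take $\chi$ from \eqref{eq:hom2} with $f=f_{j+1}$, and compose with the time-one flow of $\mu^j\chi$. This leaves $H_2$ invariant. The new Taylor coefficients are finite sums of iterated brackets, so they belong to $\mathcal A$. Those of order at most $j$ are unchanged, and the one of order $j+1$ becomes $a_0(I)$. This closes the induction.

Only finitely many generators are used, and each is smooth on $U_{4b}$ if $b$ is small enough. The composition $\Theta_\mu$ of their flows is symplectic and satisfies $\Theta_\mu=\mathrm{Id}+O(\mu)$ in $C^1(U_{3b})$. By Taylor's formula in $\mu$,
\[
\mathcal Z_\mu\circ\Theta_\mu=\mathcal N_\mu(I)+O(\mu^{r+1})\quad\text{in }C^1(U_{3b}),
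\]
where $\mathcal N_\mu$ is a polynomial in $\mu$ whose coefficients are smooth real functions of $I$. The inverse $W_\mu$ of $\Theta_\mu$ is the composition of the reversed flows, and it maps $U_b$ into $U_{2b}$ for small $\mu$. The lemma follows with $\theta_\mu=\nabla\mathcal N_\mu$.
\end{proof}

\subsection{Synchronization over long timescales}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
Fix $|t|\le T$. All constants below are uniform in $\vartheta$, $t$ and $\eps$.

\medskip\noindent{\sc Fixed point.} The $k$-th component of $\Psi$ contains only monomials of momentum $k$ and degree at most $r$. Hence $\Psi_\rho(\varphi^\vartheta)$ is supported in $|k|\le K$. By \eqref{eq:close} it lies in $U_{b/2}$ for small $\eps$. We may therefore define
\begin{equation}\label{eq:wtheta}
w^\vartheta=W_\mu\big(\Psi_\rho(\varphi^\vartheta)\big)=\varphi^\vartheta+O(\rho).
\end{equation}
The map $\vartheta\mapsto\big(t\,\theta_{\mu,k}(I(w^\vartheta))\big)_{k\in S}$ is continuous and bounded on $\R^S$. By Brouwer's theorem it has a fixed point, which we now call $\vartheta$. Writing $\theta^*=\theta_\mu(I(w^\vartheta))$, we have
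\begin{equation}\label{eq:fixed}
\vartheta_k=t\,\theta^*_k\qquad\text{for all }k\in S .
\end{equation}
Let $\norm{z_0-\varphi^\vartheta}_s\le T^{-3}$, and let $\zeta(\tau)=\Psi_\rho(z(\tau))$ for $|\tau|\le T$.

\medskip\noindent{\sc Reduction to finite dimension.} Since $\Psi_\rho$ is Lipschitz, $\norm{\zeta(0)-\Psi_\rho(\varphi^\vartheta)}_{\sigma_1}\lesssim T^{-3}$. We apply \eqref{eq:sharpcons} with the weight $q_k=|k|^{2\sigma_1}\mathbf 1_{|k|>K}$ and obtain
\begin{equation}\label{eq:tail}
\norm{(\mathrm{Id}-\Pi)\zeta(\tau)}_{\sigma_1}\lesssim T^{-3}\qquad\text{for }|\tau|\le T .
\end{equation}
The function $\zeta$ is bounded in $\dot H^{\sigma_1}$, and $X_{\mathcal Z_\mu}:\dot H^{\sigma_1}\to\dot H^0$ is Lipschitz on bounded sets, uniformly in $\mu\le1$. So \eqref{eq:zeta} and \eqref{eq:tail} show that $y=\Pi\zeta$ satisfies
\[
\dot y=Y_\mu(y)+O(T^{-3}).
\]

\noindent{\sc Actions.} As long as $y(\tau)\in U_b$, set $w(\tau)=W_\mu(y(\tau))$. By \eqref{eq:avg} and \eqref{eq:scales},
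\begin{equation}\label{eq:w}
\dot w_k=-i\,\theta_{\mu,k}(I(w))\,w_k+O(T^{-3}),\qquad w(0)=w^\vartheta+O(T^{-3}).
\end{equation}
Since $\theta_\mu$ is real, $\frac d{d\tau}|w_k|^2=O(T^{-3})$. Therefore
\begin{equation}\label{eq:actions}
|I(w(\tau))-I(w^\vartheta)|\lesssim T^{-2}.
\end{equation}
With \eqref{eq:wtheta} and $y=w+O(\mu)$, this gives $|I(y(\tau))-I^0|\lesssim\rho$. For small $\eps$, the solution thus stays in $U_{b/2}$, and by continuity \eqref{eq:w} and \eqref{eq:actions} hold for all $|\tau|\le T$.

\medskip\noindent{\sc Phases.} By \eqref{eq:actions}, $\theta_\mu(I(w(\tau)))=\theta^*+O(T^{-2})$. Then \eqref{eq:w} gives $\frac d{d\tau}\big(e^{i\theta_k^*\tau}w_k\big)=O(T^{-2})$. Integrating and using \eqref{eq:wtheta} and \eqref{eq:scales}, we find
\[
w_k(t)=e^{-i\theta_k^*t}\,w_k^\vartheta+O(T^{-1})=e^{-i\theta_k^*t}\,\varphi_k^\vartheta+O(\rho)=\varphi_k+O(\rho).
\]
The last equality is \eqref{eq:fixed} for $k\in S$, and it is trivial for $k\notin S$. Finally, $y(t)=w(t)+O(\mu)$ in $\C^{2K}$, while $z(t)=y(t)+O(\rho)$ in $\dot H^{\sigma_1}$ by \eqref{eq:close} and \eqref{eq:tail}.
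\end{proof}

\section{Large deviations principle}\label{sec:ldp}

We keep the parameters of Section \ref{sec:dyn}. The only decay that we use is
\begin{equation}\label{eq:sstar}
\Sigma:=\sum_k|k|^{2s_*}c_k^2<\infty,\qquad s_*=s+\frac{3N+1}{\delta}.
\end{equation}
The rescaled datum is $z_0=\rho^{-1}u_\eps(0)=\eps^\delta\su$, and $z(t)=\eps^{\delta-1}u_\eps(t)$.

\paragraph{Preliminary results.} We need three standard facts about Gaussian measures, see \cite{Bogachev}.
\begin{itemize}
\item[(G1)] Fernique's theorem: $\P(\norm\su_s>x)\le Ce^{-cx^2}$ for some $C,c>0$ and all $x>0$.
\item[(G2)] Schilder's theorem: $\eps^\delta\su$ satisfies a large deviations principle in $\dot H^\sigma$ with speed $\eps^{-2\delta}$ and rate function $\cE$. The sublevel sets of $\cE$ are compact.
\item[(G3)] The Cameron--Martin inequality: if $\cE(\varphi)<\infty$ and $\beta>0$, then
\[
\P\big(\norm{\eps^\delta\su-\varphi}_s\le\beta\big)\ge e^{-\eps^{-2\delta}\cE(\varphi)}\,\P\big(\norm{\eps^\delta\su}_s\le\beta\big).
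\]
\end{itemize}
By Theorem \ref{thm:BMM}(a) and the choice of $n_0$, for small $\eps$ the solution exists for $|t|\le T$ on the event
\begin{equation}\label{eq:good}
\mathcal G_\eps=\big\{\norm{u_\eps(0)}_s\le\eps^{\frac{1-\delta}2}\big\},\qquad\text{and}\qquad\P(\mathcal G_\eps^c)\le C\exp(-c\,\eps^{-1-\delta})
\end{equation}
by (G1). For fixed $B$ and small $\eps$, this event contains $\{\norm{z_0}_s\le B\}$. On the ball in \eqref{eq:good}, the map from data to $C([-T,T];\dot H^{s-1})$ is continuous, by the Arzel\`a--Ascoli theorem and uniqueness in $\dot H^{s-1}$. All events below are therefore measurable.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:ldp}(ii)]
Consider the admissible weights $q^{(n)}_k=\mathbf 1_{|k|=n}$, $n\ge1$, and $q^{(0)}_k=\frac12(|k|-k)$. For $B>0$ and $b\ge0$, let $\cF_{B,b}$ be the set of $\tilde z$ with $\norm{\tilde z}_s\le B$ for which there is $z\in\cF$ such that
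\[
\norm z_s\le C_0B,\qquad\big||z|_{q^{(n)}}-|\tilde z|_{q^{(n)}}\big|\le b\quad\text{for all }n\ge0 .
\]
Closed balls of $\dot H^s$ are compact in $\dot H^\sigma$, and the seminorms above are continuous on $\dot H^\sigma$. Hence the sets $\cF_{B,b}$ are compact, and they decrease to $\cF_{B,0}$ as $b\downarrow0$. Since $\cE$ is lower semicontinuous,
\begin{equation}\label{eq:inf}
\lim_{b\downarrow0}\ \inf_{\cF_{B,b}}\cE=\inf_{\cF_{B,0}}\cE .
\end{equation}

We claim that $\inf_{\cF_{B,0}}\cE\ge\inf_\cF\cE$. Let $\tilde z\in\cF_{B,0}$ with $\cE(\tilde z)<\infty$, and let $z\in\cF$ be as above. Under (S), $\cE$ depends only on the super-actions, so $\cE(z)=\cE(\tilde z)$. Under (U), we have $\tilde z_k=0$ for $k<0$, so $|z|_{q^{(0)}}=|\tilde z|_{q^{(0)}}=0$. Then $z_k=0$ for $k<0$ and $|z_k|=|\tilde z_k|$ for $k>0$, and again $\cE(z)=\cE(\tilde z)$. This proves the claim.

Fix $B,b>0$. By Theorem \ref{thm:cons}, for small $\eps$,
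\[
\{z(t)\in\cF\text{ for some }|t|\le T\}\subset\{z_0\in\cF_{B,b}\}\cup\{\norm{z_0}_s>B\}.
\]
By (G1) and (G2), the $\limsup$ in Theorem \ref{thm:ldp}(ii) is at most $-\min\big(\inf_{\cF_{B,b}}\cE,\ cB^2\big)$. We let $b\downarrow0$, using \eqref{eq:inf} and the claim, and then let $B\to\infty$.
\end{proof}

\subsection{Lower bound}

We first check that a ball of polynomial radius has negligible cost.

\begin{lemma}\label{lem:ball}
As $\eps\to0$, we have $-\log\P(\norm\su_s\le T^{-3})\lesssim\eps^{-\delta}\log\frac1\eps$.
\end{lemma}

\begin{proof}
Let $M=\lceil\eps^{-\delta}\rceil$, and split $\su=\su^{\le}+\su^{>}$ into the modes $|k|\le M$ and $|k|>M$. By \eqref{eq:sstar},
\[
\E\norm{\su^>}_s^2\le M^{-2(s_*-s)}\,\Sigma\le\eps^{6N+2}\,\Sigma .
\]
By Markov's inequality, $\norm{\su^>}_s\le\frac12\eps^{3N}$ with probability at least $\frac12$ when $\eps$ is small. Independently of this, the event that $|\gamma_k|\le\eps^{3N+1}$ for all $0<|k|\le M$ has probability
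\[
\big(1-e^{-\eps^{6N+2}}\big)^{2M}\ge\big(\tfrac12\eps^{6N+2}\big)^{2M}.
\]
On this event $\norm{\su^\le}_s\le\eps^{3N+1}\sqrt\Sigma\le\frac12\eps^{3N}$. Since $T^{-3}=\eps^{3N}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}(i)]
Let $z\in\cO$ with $\cE(z)<\infty$, and let $b>0$. Choose a finite nonempty set $S\subset\{k:c_k>0\}$ such that the truncation of $z$ to $S$ belongs to $\cO$. Truncation does not increase $\cE$.

By Theorem \ref{thm:twist}, for each $\ell\in\cL\setminus\{0\}$ the expression in \eqref{eq:nonres} is a nonzero linear form in $(|\varphi_p|^2)_{p\in S}$. Hence almost every $\varphi\in\C^S$ is non-resonant and has support $S$. Since $\cE$ is continuous on $\C^S$, there is a non-resonant $\varphi\in\cO$ with $\cE(\varphi)\le\cE(z)+b$.

For small $\eps$, the set $\cO$ contains the closed ball of $\dot H^\sigma$ with center $\varphi$ and radius $C_\varphi\rho$. Given $|t|\le T$, take $\vartheta$ from Theorem \ref{thm:sync}. It is deterministic, and $\cE(\varphi^\vartheta)=\cE(\varphi)$. By (G3) and Lemma \ref{lem:ball},
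\[
\P\big(z(t)\in\cO\big)\ge\P\big(\norm{\eps^\delta\su-\varphi^\vartheta}_s\le T^{-3}\big)\ge\exp\Big(-\eps^{-2\delta}\cE(\varphi)-C\eps^{-\delta}\log\tfrac1\eps\Big).
\]
The right-hand side does not depend on $t$. The $\liminf$ in Theorem \ref{thm:ldp}(i) is therefore at least $-\cE(z)-b$. Since $z$ and $b$ are arbitrary, the proof is complete.
\end{proof}

\subsection{Rogue waves and dispersive focusing}

\begin{proof}[Proof of Theorems \ref{thm:crest} and \ref{thm:shape}]
The function $\mathfrak m(z)=\max_x\eta[z](x)$ is continuous on $\dot H^\sigma$. If $\cE(z)<\infty$, then \eqref{eq:u} and the Cauchy--Schwarz inequality give
\[
\eta[z](x_0)\le\frac1{\sqrt\pi}\Big(\sum_k\Lambda_k^2c_k^2\Big)^{1/2}\cE(z)^{1/2}=\sqrt{2\Gamma(0)\,\cE(z)} .
\]
Equality holds exactly when $z$ is a nonnegative multiple of $(\Lambda_kc_k^2e^{-ikx_0})_k$. Hence the minimum of $\cE$ on the closed set $\{\mathfrak m\ge\lambda\}$ is $\lambda^2/(2\Gamma(0))$, and it is attained only at the points $z^{\lambda,x_0}$ of \eqref{eq:newwave}. Considering $z^{\lambda',0}$ with $\lambda'\downarrow\lambda$, we see that $\cE$ has the same infimum on the open set $\{\mathfrak m>\lambda\}$. Applying Theorem \ref{thm:ldp} to these two sets proves both assertions of Theorem \ref{thm:crest}.

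For Theorem \ref{thm:shape}, consider the closed set
\[
\cF=\Big\{z:\ \mathfrak m(z)\ge\lambda,\ \inf_{x_0}\norm{z-z^{\lambda,x_0}}_\sigma\ge b\Big\}.
\]
The sublevel sets of $\cE$ are compact, so $\inf_\cF\cE$ is either infinite or attained. As $\cF$ contains none of the minimizers, $\inf_\cF\cE>\lambda^2/(2\Gamma(0))$. We conclude by dividing the bound of Theorem \ref{thm:ldp}(ii) for $\cF$ by the probability in \eqref{eq:crest}.
\end{proof}

\appendix
\section{Technical results}\label{app}

\subsection{The cubic Hamiltonian}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
The quadratic part of the second equation in \eqref{eq:ww} shows that
\[
H_3=\frac12\int_\T\eta\,\big(\psi_x^2-(G(0)\psi)^2\big)\,dx .
\]
Write $u_k^+=u_k$ and $u_k^-=\bar u_k$. By \eqref{eq:u},
\[
(\eta,\ \psi_x,\ G(0)\psi)=\frac1{\sqrt{4\pi}}\sum_{k\in\Z^*}\sum_{\varsigma=\pm}\Big(\Lambda_k,\ \frac k{\Lambda_k},\ \frac{-i\varsigma\tG_k}{\Lambda_k}\Big)u_k^\varsigma e^{i\varsigma kx}.
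\]
Therefore
\[
H_3=\frac1{8\sqrt\pi}\sum_{\varsigma_1k_1+\varsigma_2k_2+\varsigma_3k_3=0}\frac{\Lambda_{k_1}}{\Lambda_{k_2}\Lambda_{k_3}}\big(k_2k_3+\varsigma_2\varsigma_3\tG_{k_2}\tG_{k_3}\big)\,u_{k_1}^{\varsigma_1}u_{k_2}^{\varsigma_2}u_{k_3}^{\varsigma_3}.
\]
In the terms that contribute to $u_au_b\bar u_{a+b}$, all indices are positive. Since $0<\tG_k\le k$ for $k>0$, all these terms are nonnegative. The one with $(k_2,k_3)=(a,b)$ and $\varsigma_2=\varsigma_3=+$ is positive.
\end{proof}

\subsection{Monotonicity of the three-wave resonances}

\begin{proof}[Proof of Lemma \ref{lem:triads}]
Let $v(\xi)=\omega(\xi)/\xi$ be the phase velocity. Then
\begin{equation}\label{eq:Deltav}
\Delta(a,b)=a\big(v(a+b)-v(a)\big)+b\big(v(a+b)-v(b)\big).
\end{equation}

\noindent{\sc Existence of a zero.} At $\kappa=0$, the function $v^2=g\tanh(\hh\xi)/\xi$ is strictly decreasing, so $\Delta(a,b)<0$. As $\kappa\to\infty$, the function $v^2/\kappa$ tends to $\xi\tanh(\hh\xi)$, which is strictly increasing. So $\Delta(a,b)>0$ for large $\kappa$. Analyticity is clear, and the first assertion follows. From now on $\kappa>0$ is fixed.

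\medskip\noindent{\sc Convexity.} We claim that
\begin{equation}\label{eq:convex}
\omega'(\xi)\ge v(\xi)\quad\Longrightarrow\quad\omega''(\xi)>0 .
\end{equation}
Let $D=\xi\pa_\xi$ and $y=2\hh\xi$. Let $f=y/\sinh y$, with $f=0$ in infinite depth. Then $D\omega/\omega=\alpha+\beta$, where
\[
\alpha=\frac{1+f}2\in[\tfrac12,1),\qquad\beta=\frac{\kappa\xi^2}{g+\kappa\xi^2}\in(0,1),\qquad D\beta=2\beta(1-\beta).
\]
It follows that
\[
\frac{\xi^2\omega''}{\omega}=D(\alpha+\beta)+(\alpha+\beta)^2-(\alpha+\beta)=D\alpha+\alpha^2-\alpha+(1+2\alpha)\beta-\beta^2 .
\]
The right-hand side is increasing in $\beta\in(0,1)$, and $\omega'\ge v$ means $\beta\ge1-\alpha$. Under this condition,
\[
\frac{\xi^2\omega''}{\omega}\ge D\alpha+2\alpha(1-\alpha)=\frac12\big(Df+1-f^2\big).
\]
This equals $\frac12$ in infinite depth. In finite depth,
\[
(Df+1-f^2)\sinh^2y=\sinh^2y+y\sinh y-y^2\cosh y-y^2=\sum_{j\ge3}\frac{2^{2j-1}-4j(j-1)}{(2j)!}\,y^{2j}>0 .
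\]
This proves \eqref{eq:convex}.

Now $(\xi\omega'-\omega)'=\xi\omega''$, and $v\to\infty$ as $\xi\to\infty$. By \eqref{eq:convex}, there is $\xi_0\in[0,\infty)$ such that
\[
\omega'<v\ \text{ on }(0,\xi_0),\qquad\qquad\omega'>v\ \text{ and }\ \omega''>0\ \text{ on }(\xi_0,\infty).
\]
In particular, $v$ is strictly decreasing on $(0,\xi_0]$.

\medskip\noindent{\sc Transversality.} Suppose that $\Delta(a,b)=0$. We show that $\pa_a\Delta(a,b)=\omega'(a+b)-\omega'(a)$ is positive. By \eqref{eq:Deltav}, $v(a+b)$ is a weighted average of $v(a)$ and $v(b)$. Hence $a+b>\xi_0$.

If $a\ge\xi_0$, the claim follows from strict convexity. If $a<\xi_0$, then $\omega'(a)<v(a)$, and it suffices to prove $\omega'(a+b)>v(a)$. There are two cases.
\begin{itemize}
\item If $v(b)\ge v(a)$, then $\omega'(a+b)>v(a+b)\ge v(a)$.
\item If $v(b)<v(a)$, choose $\xi\in(b,a+b)$ with $\omega'(\xi)=(\omega(a+b)-\omega(b))/a=v(a)$. If $\xi<\xi_0$, we would have $\omega'(\xi)<v(\xi)<v(b)<v(a)$, a contradiction. So $\xi\ge\xi_0$, and $\omega'(a+b)>\omega'(\xi)=v(a)$.
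\end{itemize}
Thus, for fixed $b$, the function $a\mapsto\Delta(a,b)$ has positive derivative at each of its zeros. Consequently $\Delta(a,b)\le0$ implies $\Delta(a',b)<0$ for all $0<a'<a$. By symmetry the same holds in the second variable, and the second assertion follows.
\end{proof}

\end{document}
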